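\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,array}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\I{\mathbb I}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\wh{\widehat}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\allowdisplaybreaks

\begin{document}
\title{On the universal prediction of extreme events in time series:\\ optimal precision without mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How precisely can an extreme event in a time series be forecast, and how much data does it take to reach that precision? For a regularly varying series, we identify the best precision that its tail measure guarantees. For every stable or max-stable series, this value is the optimal extremal precision among all predictors based on the entire past. We then construct one model-free forecast whose asymptotic precision is at least this value for \emph{every} stationary regularly varying series, at all alarm rates, as soon as the expected number of exceedances in the sample diverges. No mixing, anticlustering or ergodicity is assumed. The condition on the sample size is necessary: without it, no procedure has this property. The positive result follows from a finite-sample oracle inequality for arbitrary stationary series, whose rate is optimal up to a logarithm even for independent data. We also construct an alarm that calibrates itself. For heavy-tailed infinite moving averages and FARIMA models it is asymptotically optimal, uniformly from fixed to extreme quantile levels. This solves an inference problem left open by Verma, Stoev and Chen.
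\end{abstract}

\section{Introduction}\label{s:intro}

Let $X=\{X_t,\ t\in\Z\}$ be a strictly stationary series in $\R^d$. Its first coordinate $Y_t$ is the quantity of interest, and the other coordinates, if any, are covariates. Having seen $n$ observations up to time $0$, a forecaster must decide whether to raise an alarm for the event $\{Y_h>u\}$, where $h\ge1$ and $\pi(u):=\P[Y_0>u]$ is small. In solar flare forecasting, for instance, $Y_t$ is an X-ray flux with heavy tails and long memory, and $u$ is the boundary of a flare class.

\cite{vsc} introduced a framework for this problem. An alarm is \emph{calibrated} if it is raised as often as the event occurs, and its \emph{precision} is the probability of the event given the alarm. They asked which predictors are optimal and what limits apply to every method. They computed the optimal precision as $u\to\infty$ for invertible heavy-tailed moving averages. They also attained the optimum from data, for autoregressions of known order at a fixed quantile level. Inference for MA$(\infty)$ and FARIMA models is listed as an open problem in their Table~1.1.

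More recently, \cite{bs} found the best \emph{homogeneous} predictor for a regularly varying vector of fixed dimension and gave consistent estimators of it. They note that the unrestricted optimum is known in only a handful of models. There is also a learning theory for extreme regions and imbalanced classes, developed mainly for independent samples \citep{jcs,asp,cs}. For a single dependent trajectory, inference about extremes usually rests on a model or on mixing and anticlustering conditions \citep{ks}. Such conditions may seem unavoidable. Under long memory, a sample may contain no exceedance at all, with probability tending to one, while the expected number of exceedances diverges \citep[see][and Example~\ref{ex:renewal}]{sam}.

Our main finding is that, for prediction, none of these conditions is needed. What matters is the \emph{expected} number of exceedances,
\[
K=n\pi(u).
\]

In Section~\ref{s:found}, we associate with the tail measure of a regularly varying series a curve $\Lambda(r)$, where $r$ is the ratio of the alarm rate to the event rate. Theorem~\ref{t:limit} shows that $\Lambda(r)$ is the largest fraction of extreme events that one can be sure to catch, given the tail measure. For all stable and max-stable series, whatever their memory, no function of the infinite past does better. In particular, their optimal extremal precision is $\Lambda(1)$.

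In Section~\ref{s:score}, we construct a score from the data and the threshold $u$ alone. For \emph{any} stationary series, it competes with each member of a countable dictionary of predictors, up to an error of order $\sqrt{(\log K)/K}$ (Theorem~\ref{t:oracle}). As a consequence, it attains the whole curve $\Lambda$ for every regularly varying series whenever $K\to\infty$ (Theorem~\ref{t:universal}). Theorem~\ref{t:impossible} gives the converse: if $K\not\to\infty$, then every score falls short of $\Lambda(1)$ on some ergodic series, even when the marginal tail is known. Thus $\Lambda$ \emph{is universally attainable if and only if $n\pi(u)\to\infty$.}

A score ranks situations by risk, and it must still be turned into an alarm with the right rate. Section~\ref{s:alarm} gives an alarm that needs only a quantile level $p$ and is asymptotically calibrated for every stationary series. At fixed levels it is optimal for every ergodic series with a continuous marginal. At extreme levels it attains $\Lambda(1)$ under a law of large numbers for the tail. That assumption cannot simply be dropped, by Theorem~\ref{t:impossible}(ii). It holds for MA$(\infty)$ and FARIMA models, which settles the open inference problem with a model-free predictor (Corollary~\ref{c:farima}). Table~\ref{tab} collects these results.

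\begin{table}[ht]
\centering\small
\begin{tabular}{|p{3.1cm}|p{3cm}|p{3.7cm}|p{4.3cm}|}
\hline
\textbf{Class} & \textbf{Optimal extremal precision} & \textbf{Score attaining $\Lambda$} & \textbf{Calibrated alarm attaining $\Lambda(1)$}\\ \hline
Regularly varying & $\ge\Lambda(1)$, sharp & If and only if $K\to\infty$ & Impossible\\ \hline
Stable, max-stable & $=\Lambda(1)$ & If $K\to\infty$ & If $K\to\infty$, under Assumption~\ref{a:lln}\\ \hline
MA$(\infty)$, FARIMA & $=\Lambda(1)$ (known) & If $K\to\infty$ & If $K\to\infty$\\ \hline
\end{tabular}
\caption{Results as $u\to\infty$. The last two columns concern one procedure for the whole class.}
\label{tab}
\end{table}

Our tools come from sequential prediction. The forecasts are produced by the defensive forecasting method of \cite{vts}; see also \cite{pr}. We use the multiplicative bets of \cite{cms}, mixed over learning rates as in \cite{kve}, so that errors scale with the number of events rather than with $n$. That a forecast passing suitable tests is good for many decision problems at once is the idea of omniprediction \citep{gkrsw,ghkrw,gjrr,okk}. The threshold update in Section~\ref{s:alarm} is of the kind used by \cite{mjy} and \cite{gc}. Universal prediction of \emph{fixed} events in stationary series, including the device of averaging over the window length, is classical \citep{orn,alg}. Our counterexamples use a diagonal scheme, as do those of \cite{gmy} and \cite{nob}. To our knowledge, the results for rare events, the sharp condition on $K$, and the exact limit for general stable and max-stable series are new.

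\medskip
\emph{The paper is organized as follows.} Section~\ref{s:found} studies the optimal precision, Section~\ref{s:univ} constructs the predictors, and Section~\ref{s:neg} contains the impossibility results. Two technical lemmas are proved in the Appendix.

\section{Foundations: The Optimal Precision}\label{s:found}

In this section we fix the performance criteria (Section~\ref{s:crit}), find their limits under regular variation (Section~\ref{s:rv}), and give two examples (Section~\ref{s:ex}).

\subsection{Alarms, Scores, and Hit Rates}\label{s:crit}

Write $X_{\le t}=(X_t,X_{t-1},\dots)$ and $E_u=\{Y_h>u\}$. We always assume $\pi(u)>0$. A \emph{predictor} is a Borel function $\varphi$ of the past with values in $[0,1]$, and $\varphi(X)$ stands for $\varphi(X_{\le0})$. It gives the probability with which an alarm is raised. All randomization is independent of $X$.

\begin{definition}\label{d:basic}
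(i) (\emph{Alarms}) An alarm is an event $A$ determined by $X_{\le0}$ and randomization. Its \emph{ratio} is $r=\P[A]/\pi(u)$, and its \emph{hit rate} is $\P[A\mid E_u]$. Its precision $\P[E_u\mid A]$ is the hit rate divided by $r$. The alarm is calibrated if $r=1$.

(ii) (\emph{Optimality}) The optimal hit rate at ratio $r>0$ is
\[
H_u(r):=\sup\big\{\E[\varphi(X)\I(E_u)]/\pi(u)\ :\ \E\varphi(X)\le r\pi(u)\big\}.
\]

(iii) (\emph{Scores}) A score is a real random variable $S$ determined by $X_{\le0}$ and randomization. For $0<r\pi(u)<1$, its alarm at ratio $r$ is
\begin{equation}\label{e:top}
A=\{S>\tau\}\cup\{S=\tau,\ U\le\gamma\},
\end{equation}
where $U$ is an independent uniform variable and the constants $\tau,\gamma$ are such that $\P[A]=r\pi(u)$. We denote the hit rate of this alarm by $H_u(r;S)$.
\end{definition}

The curve $r\mapsto H_u(r;S)$ is the ROC curve of $S$ in other coordinates, and $H_u(r;S)\le H_u(r)$. The number $H_u(1)$ is the optimal calibrated precision. Its limit as $u\to\infty$ is the optimal extremal precision of \cite{vsc}, with randomization allowed. Multiplying $\varphi$ by a constant shows that
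\begin{equation}\label{e:cont}
H_u(r)\le H_u(r')\le (r'/r)H_u(r),\qquad r\le r'.
\end{equation}

\subsection{Extremal Precision under Regular Variation}\label{s:rv}

We write $x=(x_t)_{t\in\Z}$ for a path and $y_t$ for the first coordinate of $x_t$. A function of $x$ is \emph{local} if it is bounded, depends on finitely many of the $x_t$, and vanishes when all of these are sufficiently small. The following is the usual notion of joint regular variation \citep{base,dhs,ks}, normalized by the right tail of $Y_0$.

\begin{definition}\label{d:rv}
A \emph{tail measure} with index $\alpha>0$ is a shift-invariant measure $\nu$ on $(\R^d)^\Z$ such that $\nu(\{0\})=0$, $\nu(|x_0|>1)<\infty$, $\nu(y_0>1)=1$, and $\nu(c\,\cdot)=c^{-\alpha}\nu$ for $c>0$. The series $X$ is \emph{regularly varying} with tail measure $\nu$ if
\begin{equation}\label{e:rv}
\E g(X/u)/\pi(u)\longrightarrow\int g\,d\nu,\qquad u\to\infty,
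\end{equation}
for every local $g$ that is continuous $\nu$-almost everywhere.
\end{definition}

The counterpart of $H_u$ under the tail measure is
\begin{equation}\label{e:Lambda}
\Lambda(r):=\sup\Big\{\int\varphi\,\I(y_h>1)\,d\nu\ :\ \varphi\text{ a predictor},\ \int\varphi\,d\nu\le r\Big\}.
\end{equation}
It also satisfies \eqref{e:cont}, so it is continuous. Let
\[
D_k:=\Big\{x:\max_{-k<t\le0}|x_t|>1/k\Big\},\qquad D:=\bigcup_{k\ge1}D_k .
\]
Then $\nu(D_k)<\infty$, and $D$ is the set of paths with a nonzero past.

\begin{remark}\label{r:formula}
On $D$, the measure $\nu$ is $\sigma$-finite on the $\sigma$-field of the past. Hence the conditional probability $\rho=\nu(y_h>1\mid x_{\le0})$ is well defined there. By the Neyman--Pearson lemma,
\[
\Lambda(r)=\int_0^r\rho^*(s)\,ds,\qquad\text{where }\ \rho^*(s):=\inf\{c\ge0:\nu(D\cap\{\rho>c\})\le s\}.
\]
\end{remark}

\begin{theorem}\label{t:limit}
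Let $X$ be stationary and regularly varying with tail measure $\nu$.

(i) For all $r>0$, we have $\liminf_{u\to\infty}H_u(r)\ge\Lambda(r)$.

(ii) If $X$ is $\alpha$-stable with $0<\alpha<2$, or max-stable with $\alpha$-Fr\'echet marginals, then
\begin{equation}\label{e:equal}
\lim_{u\to\infty}H_u(r)=\Lambda(r)\quad\text{for all }r>0.
\end{equation}

(iii) Every tail measure belongs to some stationary series that satisfies \eqref{e:equal}.
\end{theorem}

\begin{remark}\label{r:hidden}
By (i) and (iii), $\Lambda$ is the best guarantee that can be stated in terms of $\nu$. The value $\Lambda(1)$ dominates the extremal precision of every continuous homogeneous $g$ of finitely many past values with $\nu(g>1)>0$, as one sees by taking $\varphi=\I(g>c)$ in \eqref{e:Lambda}. The inequality in (i) can be strict when precursors are of smaller order than the event. For example, if $X_t=(V_{t-h}^2,V_t)$ with iid Pareto $V_t$, then $H_u(1)=1$ and $\Lambda(1)=0$.
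\end{remark}

The proof uses a countable family of predictors. A \emph{tent} on $\R^{dm}$ is a function $z\mapsto(b-c|z-z_0|)_+$, where $b,c>0$ and $z_0$ are rational. Let $\mathcal G=\{g_1,g_2,\dots\}$ consist of all maxima of finitely many tents, truncated at $1$ and applied to $z=(x_0,\dots,x_{-m+1})$, for $m\ge1$. We include the zero function.

\begin{lemma}\label{l:dense}
Let $r,\epsilon>0$.

(i) For every stationary $X$ and every $u$, some $g\in\mathcal G$ satisfies $\E g(X)<r\pi(u)$ and $\E[g(X)\I(E_u)]/\pi(u)>H_u(r)-\epsilon$.

(ii) For every tail measure, some local $g\in\mathcal G$ satisfies $\int g\,d\nu<r$ and $\int g\,\I(y_h>1)\,d\nu>\Lambda(r)-\epsilon$.
\end{lemma}
\begin{proof}
See Section~\ref{s:dense}.
\end{proof}

By homogeneity, $\nu(y_h=1)=0$. So \eqref{e:rv} shows that the function $g$ in part (ii) satisfies
\begin{equation}\label{e:good}
\E g(X/u)\le r\pi(u),\qquad \E[g(X/u)\I(E_u)]\ge(\Lambda(r)-\epsilon)\pi(u),\qquad\text{for all large }u.
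\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:limit}]
Part (i) follows from \eqref{e:good}. For (ii) and (iii), we first realize $X$, after multiplying it by a constant if necessary, from a Poisson process $\Pi$ of paths with intensity $\nu$. Let $N_u$ count the points of $\Pi$ with $y_h>u$. We need two properties:
\begin{itemize}
\item[(P1)] $X_{\le0}$ is a function of the pasts $x_{\le0}$ of the points of $\Pi$ in $D$.
\item[(P2)] $\pi(u)\sim u^{-\alpha}$ and $\P[E_u,\,N_u=0]=o(u^{-\alpha})$.
\end{itemize}

A max-stable series is the coordinatewise maximum of the points of $\Pi$ \citep{dh}. Then $E_u=\{N_u\ge1\}$, and both properties are clear.

The L\'evy measure of a stable series is a multiple of its tail measure, and we rescale so that it equals $\nu$. Then $\pi(u)\sim u^{-\alpha}$. In the L\'evy--It\^o representation, $X_t$ is a constant plus the compensated sum of the $x_t$ over $x\in\Pi$ \citep{ros}, which gives (P1). Adding a point $x$ to $\Pi$ adds $x$ to $X$. We use the Mecke formula $\E\sum_{x\in\Pi}f(x,\Pi)=\int\E f(x,\Pi+\delta_x)\,\nu(dx)$, valid for $f\ge0$ \citep[Theorem 4.1]{lp}. With homogeneity and dominated convergence, it yields
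\[
\P[E_u,\,N_u=1]=u^{-\alpha}\int_{\{y_h>1\}}\P[Y_h>u(1-y_h),\,N_u=0]\,\nu(dx)\sim u^{-\alpha}.
\]
This proves (P2).

For (iii), we follow \cite{dhs} and let $X_t$ be the value $x_t$ of the almost surely unique point of $\Pi$ that maximizes $|x_t|$. Fix a finite set of times. Outside an event of probability $O(u^{-2\alpha})$, at most one point exceeds $\epsilon u$ in norm on this set. On these times $X$ is then within $2\epsilon u$ of that point, or of zero if there is none. Hence $X$ has tail measure $\nu$ and $\pi(u)\sim u^{-\alpha}$. Property (P1) is clear, and $E_u\subset\{N_u\ge1\}$.

Now let $\varphi$ be a predictor with $\E\varphi\le r\pi(u)$, viewed as a function of $\Pi$. Put $\bar\varphi(x):=\E\varphi(\Pi+\delta_{ux})$. By (P1), $\bar\varphi$ is a predictor, and it equals $\E\varphi$ off $D$. The Mecke formula gives
\begin{align*}
r\pi(u)\ge\E\big[\varphi\,\I(\Pi(uD_k)=1)\big]
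&=u^{-\alpha}\int_{D_k}\E\big[\varphi(\Pi+\delta_{ux})\I(\Pi(uD_k)=0)\big]\nu(dx)\\
&\ge u^{-\alpha}\Big(\int_{D_k}\bar\varphi\,d\nu-u^{-\alpha}\nu(D_k)^2\Big).
\end{align*}
Thus $\int_{D_k}\bar\varphi\,d\nu\le r+o(1)$, uniformly in $\varphi$. Splitting the path space into $D_k$, $D\setminus D_k$ and $D^c$, we obtain
\[
u^\alpha\E[\varphi N_u]=\int\bar\varphi\,\I(y_h>1)\,d\nu\le\Lambda(r+o(1))+\nu\big(\{y_h>1\}\cap(D\setminus D_k)\big)+r\pi(u).
\]
By (P2), $\E[\varphi\I(E_u)]\le\E[\varphi N_u]+o(u^{-\alpha})$. Letting $u\to\infty$ and then $k\to\infty$ gives $\limsup H_u(r)\le\Lambda(r)$.
\end{proof}

\subsection{Explicit Examples}\label{s:ex}

\begin{example}[Moving averages]\label{ex:ma}
Let $Y_t=\sum_{j\ge0}\psi_j\zeta_{t-j}$ be as in Theorem~3.4 of \cite{vsc}. That is, the $\zeta_t$ are iid and regularly varying with index $\alpha$ and right tail weight $p_\zeta$, and they are centered if $\alpha>1$. Moreover, $\sum|\psi_j|^\delta<\infty$ for some $\delta\in(0,\alpha)\cap(0,2]$, and the series is invertible, so that $\psi_0\ne0$. This class includes the stable FARIMA models used there. Put
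\[
\omega_j=p_\zeta(\psi_j)_+^\alpha+(1-p_\zeta)(\psi_j)_-^\alpha,\qquad
\lambda_h=\sum_{j\ge h}\omega_j\Big/\sum_{j\ge0}\omega_j,
\]
where the denominator is assumed positive.

By Corollary~4.2.1 of \cite{ks}, the tail measure is carried by the paths $(z\psi_{t-k})_{t\in\Z}$, with $k\in\Z$, $z\neq0$, and $\psi_j=0$ for $j<0$. The past of such a path vanishes if $k>0$ and determines $(k,z)$ if $k\le0$. So $\rho$ is the indicator of a set of measure $\lambda_h$, and $\Lambda(r)=\min(r,\lambda_h)$. Next, write $Y_h=Y'+Y''$, where $Y''=\sum_{j<h}\psi_j\zeta_{h-j}$ is independent of the past. Then
\[
H_u(r)\le\P[Y'>(1-\epsilon)u]/\pi(u)+r\P[Y''>\epsilon u]\longrightarrow(1-\epsilon)^{-\alpha}\lambda_h .
\]
Since also $H_u(r)\le r$, Relation \eqref{e:equal} holds. For $r=1$ it returns the value $\lambda_h$ found by \cite{vsc}.
\end{example}

\begin{example}[Very long memory]\label{ex:renewal}
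Let $\mathcal R\subset\Z$ be a recurrent renewal set with gaps distributed as $\tau$, where $\E\tau=\infty$. Give $\mathcal R$ its stationary $\sigma$-finite law, normalized so that $\{0\in\mathcal R\}$ has mass one. Let $Y$ be the max-stable series generated by the paths $(z\I(t\in\mathcal R))_t$, where $z$ has intensity $\alpha z^{-\alpha-1}dz$, and take $h=1$.

The past of a path reveals $z$ and the time $k$ since the last renewal. The paths with $z>1$ and a given $k$ have mass $\P[\tau>k]$, and on them $\rho=\P[\tau=k+1\mid\tau>k]$. If this hazard rate decreases, then
\[
\Lambda(\E\min(\tau,m))=\P[\tau\le m],\qquad m\ge1 .
\]
On the other hand, $\P[\max_{1\le t\le n}Y_t>u]\le u^{-\alpha}\E\min(\tau,n)=o(n)u^{-\alpha}$. So there are levels $u_n$ with $n\pi(u_n)\to\infty$ that the sample exceeds with probability tending to zero. Theorem~\ref{t:universal} applies to these levels too.
\end{example}

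\section{Universal Prediction of Extreme Events}\label{s:univ}

Both of our procedures rest on a deterministic inequality, proved in Section~\ref{s:game}. Stationarity is used only when we take expectations.

\subsection{A Forecasting Game for Rare Events}\label{s:game}

Fix countably many weights $w_k>0$ with $\sum_kw_k\le1$. In round $t=1,\dots,n$, the forecaster is given continuous functions $q_t(\cdot)$ and $\chi_{k,t}(\cdot)$ from $[0,1]$ to $[0,1]$, with $q_t(0)=0$ and $q_t(1)=1$. They may depend on everything observed so far. We call $\chi_k$ a \emph{test}. The forecaster picks $s_t\in[0,1]$, and we write $q_t=q_t(s_t)$ and $\chi_{k,t}=\chi_{k,t}(s_t)$. The outcome $e_t\in\{0,1\}$ is revealed just before round $t+h$.

For $\eta\in\{2^{-1},2^{-2},\dots\}$ and $\sigma=\pm1$, let
\[
M_t(k,\eta,\sigma):=\prod_{1\le i\le t,\ i\equiv t\ (\mathrm{mod}\ h)}\big(1+\sigma\eta\,\chi_{k,i}\,(e_i-q_i)\big),
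\]
with $M_t=1$ for $t\le0$. The forecaster's strategy is
\begin{equation}\label{e:strategy}
s_t:=\inf\{s\in[0,1]:W_t(s)\le0\},\qquad
W_t(s):=\sum_{k,\eta,\sigma}\frac{w_k\eta}{2}M_{t-h}(k,\eta,\sigma)\,\sigma\eta\,\chi_{k,t}(s),
\end{equation}
where $\inf\emptyset=1$. This uses only outcomes that have already been revealed.

\begin{lemma}\label{l:game}
Suppose that one test is the constant $1$, with weight $1/4$. Put $N=\sum_{t\le n}e_t$. For every sequence of outcomes, we have $\sum_{t\le n}q_t\le3N+12h$, and
\begin{equation}\label{e:game}
\Big|\sum_{t=1}^n\chi_{k,t}\,(e_t-q_t)\Big|\le\eta(4N+12h)+\frac h\eta\log\frac2{w_k\eta}
\end{equation}
for all $k$ and all $\eta\in\{2^{-1},2^{-2},\dots\}$ simultaneously.
\end{lemma}
\begin{proof}
The series defining $W_t$ converges uniformly, so $W_t$ is continuous. If $s_t=0$, then $q_t=0$ and $W_t(s_t)\le0$. If $s_t=1$, then $q_t=1$ and $W_t(s_t)\ge0$. Otherwise $W_t(s_t)=0$. In all cases, $(e_t-q_t)W_t(s_t)\le0$.

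The capital $C_t:=\sum_{k,\eta,\sigma}(w_k\eta/2)M_t(k,\eta,\sigma)$ is at most $1$ for $t\le0$, and $C_t-C_{t-h}=(e_t-q_t)W_t(s_t)$. Hence $C_t\le1$ and $M_t\le2/(w_k\eta)$ for all $t$. Multiply these bounds over $t=n-h+1,\dots,n$ and use $\log(1+z)\ge z-z^2$ for $|z|\le1/2$. With $Q=\sum_{t\le n}q_t$, and since $(e_t-q_t)^2\le e_t+q_t$, we get
\[
\Big|\sum_{t=1}^n\chi_{k,t}\,(e_t-q_t)\Big|\le\eta(N+Q)+\frac h\eta\log\frac2{w_k\eta}.
\]
For the constant test and $\eta=1/2$, this gives $Q\le3N+4h\log16\le3N+12h$. Relation \eqref{e:game} follows.
\end{proof}

\subsection{A Universal Score}\label{s:score}

Given $u$, define a \emph{dictionary} of predictors by
\begin{equation}\label{e:dict}
f_{2i-1}(x)=g_i(x),\qquad f_{2i}(x)=g_i\big(x/\max(u,1)\big),\qquad g_i\in\mathcal G.
\end{equation}
Let $m_j$ be the number of past values that $f_j$ uses. When the game is played on $X_1,X_2,\dots$, we put $f_{j,t}:=f_j(X_{\le t})\I(t\ge m_j)$. As a test, $f_{j,t}$ is constant in $s$.

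\begin{algorithm}[ht]
\caption{A Universal Score for Extreme Events}\label{alg:score}
\begin{algorithmic}[1]
\Statex \textbf{Inputs:} the $n$ most recent observations, lead time $h$, threshold $u$.
\State Draw $T$ uniformly from $\{1,\dots,n\}$, and relabel the last $T$ observations as $X_1,\dots,X_T$.
\State Play \eqref{e:strategy} for $t=1,\dots,T$, with $e_t=\I(Y_{t+h}>u)$, $q_t(s)=s$, and the tests in Steps 3--4.
\State Put $Q_{t-1}=\sum_{i<t}q_i$ and $L_t=\lceil\log_2(2+Q_{t-1})\rceil$. Let $R_t(s)$ be the random rounding of $s$ to an adjacent multiple of $2^{-L_t}$, with mean $s$.
\State The tests are: $1$, with weight $1/4$; each $f_{j,t}$, with weight $1/(8j^2)$; and, for $L\ge1$ and $1\le i\le2^L$, the probability over the rounding that $R_t(s)\ge i2^{-L}$, with weight $4^{-L}/2$.
\State Output $\wh S_n=R_T(q_T)$.
\end{algorithmic}
\end{algorithm}

The rounding tests are continuous and piecewise linear in $s$, and the weights sum to less than one. The algorithm is not given $\alpha$, $\pi(u)$, $r$, or a model order.

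\begin{theorem}[Oracle inequality]\label{t:oracle}
There is an absolute constant $C$ with the following property. Let $X$ be any stationary series, let $K=n\pi(u)$, and let $0<r\pi(u)<1$. For every $j$ with $\E f_j(X)\le r\pi(u)$,
\begin{equation}\label{e:oracle}
H_u(r;\wh S_n)\ \ge\ \frac{\E[f_j(X)\I(E_u)]}{\pi(u)}-C\sqrt{\frac{r+h\log(2+j+K)}{K}}-\frac{m_j}{n}.
\end{equation}
\end{theorem}

\begin{remark}
The proof works for any dictionary of predictors with finite windows. One may therefore add autoregressive, FARIMA or machine learning predictors to \eqref{e:dict}. The rate in $K$ is optimal up to the logarithm (Remark~\ref{r:rate}). We do not address computational cost.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:oracle}]
Put $\ell=\log(2+j+K)>1$. We may assume $h\ell\le K/4$, since otherwise \eqref{e:oracle} is trivial for $C\ge2$.

Play the game on $X_1,\dots,X_n$. Let $S_t=R_t(q_t)$, and let $A_t$ be the event \eqref{e:top} for $S_t$, using the constants $\tau\ge0$ and $\gamma$ that belong to $\wh S_n$. Put $a_t=\P[A_t\mid X]$. The moves up to round $t$ do not depend on $T$. By stationarity, $(\wh S_n,\I(E_u))$ therefore has the law of $(S_T,e_T)$, and
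\begin{equation}\label{e:avg}
\E\sum_ta_t=rK,\qquad \E\sum_ta_te_t=K\,H_u(r;\wh S_n),\qquad \E N=K.
\end{equation}

\emph{The tests.} All the $S_t$ are multiples of $2^{-L_n}$. Hence $\{S_t>\tau\}$ and $\{S_t\ge\tau\}$ each have the form $\{S_t\ge i2^{-L_n}\}$, where $i$ depends on $X$ but not on $t$. On each path, $(a_t)$ is thus a convex combination of two sequences, each of which is zero or a test of weight at least $4^{-L_n}/2$. By Lemma~\ref{l:game}, $\E Q_n\le3K+12h\le6K$. Jensen's inequality then gives $\E L_n\le1+\log_2(2+6K)$.

Choose the dyadic $\eta$ with $\eta\le\sqrt{h\ell/K}<2\eta$. Then $\eta\le1/2$ and $\log(1/\eta)\le\ell$. Taking expectations in \eqref{e:game}, we obtain
\begin{equation}\label{e:tests}
\E\Big|\sum_ta_t(e_t-q_t)\Big|+\E\Big|\sum_tf_{j,t}(e_t-q_t)\Big|\le C_1\sqrt{hK\ell},
\end{equation}
with an absolute constant $C_1$.

\emph{The comparison.} We have $(\I(A_t)-f_{j,t})(S_t-\tau)\ge0$ and $\E\sum_tf_{j,t}\le rK$. Since $\tau\ge0$ and the rounding is unbiased,
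\begin{equation}\label{e:np}
\E\sum_t\I(A_t)S_t\ge\E\sum_tf_{j,t}S_t=\E\sum_tf_{j,t}q_t.
\end{equation}

\emph{The rounding error.} Since $S_t\ge0$ has conditional mean $q_t$ and $|S_t-q_t|\le2^{-L_t}$,
\[
\E[\I(A_t)(S_t-q_t)\mid X]\le\min\{q_t,\ a_t/(2+Q_{t-1})\}.
\]
The rounds with $Q_{t-1}\le\sqrt{rK}$ contribute at most $\sqrt{rK}+1$, by the first bound. The other rounds contribute at most $\sqrt{rK}$ in expectation, by the second bound and \eqref{e:avg}. Hence
\begin{equation}\label{e:round}
\E\sum_ta_tq_t\ge\E\sum_t\I(A_t)S_t-2\sqrt{rK}-1.
\end{equation}

Combining \eqref{e:avg}--\eqref{e:round} yields
\[
K\,H_u(r;\wh S_n)\ge\E\sum_tf_{j,t}e_t-C_1\sqrt{hK\ell}-2\sqrt{rK}-1 .
\]
Finally, $\E\sum_tf_{j,t}e_t\ge n\E[f_j(X)\I(E_u)]-m_j\pi(u)$. Dividing by $K$ completes the proof.
\end{proof}

We can now state the main result.

\begin{theorem}[Universal optimality]\label{t:universal}
Let $X$ be stationary.

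(i) For fixed $u$ and $0<r\pi(u)<1$, we have $H_u(r;\wh S_n)\to H_u(r)$.

(ii) Let $X$ be regularly varying, and run Algorithm~\ref{alg:score} with thresholds $u_n\to\infty$ such that $n\pi(u_n)\to\infty$. Then
\[
\liminf_{n\to\infty}H_{u_n}(r;\wh S_n)\ge\Lambda(r)\quad\text{for all }r>0.
\]

(iii) If in addition $X$ is stable, max-stable, or a moving average as in Example~\ref{ex:ma}, then $H_{u_n}(r)-H_{u_n}(r;\wh S_n)\to0$ for all $r>0$.
\end{theorem}
\begin{proof}
For (i), apply Theorem~\ref{t:oracle} to the predictor from Lemma~\ref{l:dense}(i). For (ii), apply it to the predictor $g(x/u_n)$ in \eqref{e:good}. In both cases the index $j$ does not depend on $n$, so the error terms vanish, and we let $\epsilon\downarrow0$. Part (iii) follows from (ii) and \eqref{e:equal}.
\end{proof}

\begin{remark}
As in Theorem~3.3 of \cite{vsc}, we evaluate the forecast issued at the end of the observed sample, and probabilities include the randomness of that sample. By \eqref{e:avg}, this amounts to pooling the expected hits and alarms of the first $n$ sequential forecasts. We do not estimate a rule for use on an independent copy of the series, which is impossible for general ergodic data \citep{nob}. The distinction explains why Example~\ref{ex:renewal} causes no difficulty. A typical sample there contains no extreme event, but a sample that is followed by one typically contains many.
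\end{remark}

\subsection{A Self-Calibrating Alarm}\label{s:alarm}

The cutoff $\tau$ in \eqref{e:top} is a population quantile. We now remove all population quantities. Let $F$ be the unknown distribution function of $Y_0$. Given only $p$, we want an alarm of probability $1-p$ for the event $\{Y_h>F^\leftarrow(p)\}$. Algorithm~\ref{alg:alarm} raises an alarm when the forecast $q_t$ exceeds a price $c_t$, and it increases the price when alarms are too frequent.

\begin{algorithm}[ht]
\caption{A Self-Calibrating Alarm}\label{alg:alarm}
\begin{algorithmic}[1]
\Statex \textbf{Inputs:} the $2n$ most recent observations, lead time $h$, level $p$ with $n(1-p)\ge1$.
\State Put $b=1-p$, $K=nb$, $\delta=K^{-1/2}$, and $c_1=0$.
\State Draw $T$ uniformly from $\{1,\dots,n\}$, and relabel the last $n+T$ observations as $X_{-n+1},\dots,X_T$.
\State Let $\wh u$ be the empirical $p$th quantile of $Y_{-n+1},\dots,Y_0$. Form the dictionary \eqref{e:dict} with $u=\wh u$.
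\State Play \eqref{e:strategy} for $t=1,\dots,T$, with $e_t=\I(Y_{t+h}>\wh u)$ and with Steps 5--7 in each round.
\State If $0\le c_t\le1$, let $s\mapsto(q_t(s),a_t(s))$ traverse the broken line $(0,0),(c_t,0),(c_t,1),(1,1)$ at constant speed. Let it be $(s,1)$ if $c_t<0$, and $(s,0)$ if $c_t>1$.
\State The tests are $1$, $a_t(\cdot)$ and the $f_{j,t}$, with weights $1/4$, $1/2$ and $1/(8j^2)$.
\State Put $a_t=a_t(s_t)$ and $c_{t+1}=c_t+\delta(a_t-b)$.
\State Raise the alarm $\wh A_n$ with probability $a_T$.
\end{algorithmic}
\end{algorithm}

At extreme levels we shall use the following law of large numbers. No rate is required.

\begin{assumption}\label{a:lln}
The series $X$ is regularly varying. For every local Lipschitz function $g$ of the past,
\[
\E\Big|\sum_{t=1}^l\big(g(X_{\le t}/u)-\E g(X/u)\big)\Big|=o(l\pi(u)),\qquad\text{as }u\to\infty\text{ and }l\pi(u)\to\infty .
\]
\end{assumption}

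\begin{theorem}\label{t:alarm}
Let $X$ be stationary. Run Algorithm~\ref{alg:alarm} at level $p_n$, and put $u_n=F^\leftarrow(p_n)$.

(i) (Calibration) For every $n$,
\[
\Big|\frac{\P[\wh A_n]}{1-p_n}-1\Big|\le\frac2{\sqrt{n(1-p_n)}} .
\]

(ii) (Fixed levels) If $X$ is ergodic, $F$ is continuous, and $p_n\to p\in(0,1)$, then
\[
\P[E_{u_n}\mid\wh A_n]-H_{u_n}(1)\to0 .
\]

(iii) (Extreme levels) If Assumption~\ref{a:lln} holds, $p_n\to1$, and $n(1-p_n)\to\infty$, then
\[
\liminf_{n\to\infty}\P[E_{u_n}\mid\wh A_n]\ge\Lambda(1).
\]
\end{theorem}
\begin{proof}
Play the game for $n$ rounds on $X_{-n+1},\dots,X_n$, and put $e_t^*=\I(Y_{t+h}>u_n)$. As in \eqref{e:avg}, stationarity gives
\[
n\P[\wh A_n]=\E\sum_ta_t,\qquad n\P[\wh A_n\cap E_{u_n}]=\E\sum_ta_te_t^* .
\]
The price increases when it is negative and decreases when it exceeds $1$. Hence
\begin{equation}\label{e:price}
-\delta b\le c_t\le1+\delta\le2 .
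\end{equation}
It follows that $|\sum_ta_t-K|=|c_{n+1}|/\delta\le2\sqrt K$, which proves (i). It also follows that $\sum_t|a_t-b|\le4K$.

\emph{Step 1: a stationary competitor.} Fix $\epsilon>0$. In case (ii), let $u=F^\leftarrow(p)$, take $g$ from Lemma~\ref{l:dense}(i) with $r=1$, and put $\varphi_t^*=g(X_{\le t})$. In case (iii), take $g$ from Lemma~\ref{l:dense}(ii) with $r=1$, and put $\varphi_t^*=g(X_{\le t}/u_n)$; here $\pi(u_n)\sim b$ by regular variation. In both cases, $\mu:=\E\varphi_t^*\le b$ for large $n$. Let $\varphi_t=f_{j,t}$ be the unscaled, respectively scaled, dictionary entry for $g$. Its index does not depend on $n$. We claim that
\begin{gather}
\E\Big|\sum_{t=1}^l(\varphi_t^*-\mu)\Big|=o(lb)\quad\text{whenever }lb\to\infty,\label{e:lln}\\
\sum_{t=1}^n|e_t-e_t^*|+\sum_{t=1}^n|\varphi_t-\varphi_t^*|=o_\P(K).\label{e:close}
\end{gather}
Relation \eqref{e:lln} is the mean ergodic theorem in case (ii) and Assumption~\ref{a:lln} in case (iii). To prove \eqref{e:close}, let $\kappa>0$ be small.

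In case (ii), choose $y_\pm$ with $F(y_\pm)=p\pm\kappa$. By the ergodic theorem, both $\wh u$ and $u_n$ lie in $[y_-,y_+]$ with probability tending to one. On this event, $e_t\ne e_t^*$ forces $Y_{t+h}\in[y_-,y_+]$, which has probability $2\kappa$. Also, $\varphi_t=\varphi_t^*$ for $t\ge m_j$. Markov's inequality gives \eqref{e:close}.

In case (iii), apply Assumption~\ref{a:lln} to a Lipschitz function between $\I(y_0>1+\kappa)$ and $\I(y_0>1+\kappa/2)$, and to one between $\I(y_0>1-\kappa/2)$ and $\I(y_0>1-\kappa)$. With probability tending to one, fewer than $K$ of $Y_{-n+1},\dots,Y_0$ exceed $(1+\kappa)u_n$, and more than $K$ exceed $(1-\kappa)u_n$. Then $|\wh u/u_n-1|\le\kappa$. The function $g$ is Lipschitz, with compact support away from the origin. So on this event, for $t\ge m_j$,
\[
|e_t-e_t^*|+|\varphi_t-\varphi_t^*|\le\I\big(|Y_{t+h}/u_n-1|\le\kappa\big)+C_g\kappa\,\I\Big(\max_{0\le i<m_j}|X_{t-i}|>u_n/C_g\Big),
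\]
where $C_g$ depends only on $g$. For large $n$ the right side has mean $O(\kappa b)$, and \eqref{e:close} follows.

\emph{Step 2: a pathwise comparison.} By construction, $a_t$ maximizes $a(q_t-c_t)$ over $a\in[0,1]$. Therefore
\[
\sum_ta_tq_t\ge\sum_t\varphi_tq_t+\sum_tc_t(a_t-b)-\sum_tc_t(\varphi_t-b).
\]
Squaring the price update and summing gives
\[
\sum_tc_t(a_t-b)=\frac{c_{n+1}^2}{2\delta}-\frac\delta2\sum_t(a_t-b)^2\ge-2\sqrt K .
\]
By \eqref{e:close}, $N=O_\P(K)$. Applying \eqref{e:game} with an arbitrarily small fixed $\eta$, we see that $\sum_ta_t(e_t-q_t)$ and $\sum_t\varphi_t(e_t-q_t)$ are $o_\P(K)$. Using \eqref{e:price} and \eqref{e:close}, we arrive at
\begin{equation}\label{e:path}
\sum_ta_te_t^*\ge\sum_t\varphi_t^*e_t^*-\sum_tc_t(\varphi_t^*-\mu)-\sum_tc_t(\mu-b)-o_\P(K).
\end{equation}

\emph{Step 3: the price terms.} By \eqref{e:price}, $\sum_tc_t(\mu-b)\le n\delta b=\sqrt K$. For the other term, we use that the price moves slowly. Split $\{1,\dots,n\}$ into blocks $I$ of length $l=\lceil K^{1/4}/b\rceil$ and one shorter remainder. The remainder contributes at most $4lb$ in absolute mean. Let $\Gamma_I=\sum_{t\in I}(\varphi_t^*-\mu)$, and let $o_I\le3$ be the oscillation of $c_t$ on $I$. Then
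\[
\Big|\sum_{t\in I}c_t(\varphi_t^*-\mu)\Big|\le2|\Gamma_I|+o_I\sum_{t\in I}(\varphi_t^*+\mu)\le5|\Gamma_I|+2lb\,o_I .
\]
We have $\sum_Io_I\le\delta\sum_t|a_t-b|\le4\sqrt K$ and $K^{1/4}\le lb\le2K^{1/4}$. Hence \eqref{e:lln} and stationarity give
\[
\E\Big|\sum_tc_t(\varphi_t^*-\mu)\Big|\le\frac nl\,o(lb)+O(K^{3/4})=o(K).
\]

\emph{Step 4: expectations.} Put $V_n=K^{-1}\sum_t\varphi_t^*e_t^*$. We have shown that $K^{-1}\sum_ta_te_t^*\ge V_n-\min(V_n,\Delta_n)$ for some $\Delta_n\ge0$ that tends to zero in probability. Since $V_n\le1+K^{-1}|\sum_t(\varphi_t^*-\mu)|$, Relation \eqref{e:lln} with $l=n$ shows that $\E\min(V_n,\Delta_n)\to0$. Together with (i), this yields
\[
\P[E_{u_n}\mid\wh A_n]\ge\E[\varphi_0^*\I(E_{u_n})]/b-o(1).
\]
In case (iii), the right side is at least $\Lambda(1)-\epsilon-o(1)$, by \eqref{e:good}. In case (ii), it is at least $H_u(1)-\epsilon-o(1)$. There $H_{u_n}(1)\to H_u(1)$, by \eqref{e:cont} and because $\P[E_{u_n}\triangle E_u]\to0$. Finally, in both cases (i) and \eqref{e:cont} give
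\begin{equation}\label{e:upper}
\P[E_{u_n}\mid\wh A_n]\le H_{u_n}(1)+o(1).
\end{equation}
Letting $\epsilon\downarrow0$ completes the proof.
\end{proof}

\subsection{Inference for MA$(\infty)$ and FARIMA Models}

\begin{lemma}\label{l:ma}
The moving averages of Example~\ref{ex:ma} satisfy Assumption~\ref{a:lln}.
\end{lemma}
\begin{proof}
See Section~\ref{s:ma}.
\end{proof}

\begin{corollary}\label{c:farima}
Let $Y$ be as in Example~\ref{ex:ma}, with $F$ continuous. Let $p_0\in(0,1)$ and $k_n\to\infty$ with $k_n=o(n)$. Write $\wh A_{n,p}$ for the alarm of Algorithm~\ref{alg:alarm} at level $p$. Then
\[
\sup_{p_0\le p\le1-k_n/n}\bigg\{\Big|\frac{\P[\wh A_{n,p}]}{1-p}-1\Big|+\Big|\P\big[Y_h>F^\leftarrow(p)\mid\wh A_{n,p}\big]-H_{F^\leftarrow(p)}(1)\Big|\bigg\}\longrightarrow0 .
\]
\end{corollary}
\begin{proof}
The first term is handled by Theorem~\ref{t:alarm}(i). For the second, it suffices to consider subsequences along which the levels $p_n$ converge. If the limit is less than one, apply Theorem~\ref{t:alarm}(ii), since $Y$ is ergodic. If the limit is one, combine Theorem~\ref{t:alarm}(iii), Lemma~\ref{l:ma}, and Relations \eqref{e:upper} and \eqref{e:equal}.
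\end{proof}

Thus, for a heavy-tailed FARIMA series, one asymptotically matches the oracle that knows the model and the infinite past. Neither the tail index nor the memory parameter has to be estimated.

\section{Limits to Universal Prediction}\label{s:neg}

Regular variation suggests that one could learn at a moderate level and extrapolate to a higher one. The next theorem shows that this cannot be done universally, even when $n\pi(u_n)$ tends to a large constant. It also shows that calibrating is harder than ranking.

Fix $h\ge1$ and $\alpha>0$. Let $\mathcal P$ be the class of univariate, stationary, ergodic, regularly varying series with $\pi(u)=u^{-\alpha}/(2h+4)$ for $u\ge1$. The procedures below may be randomized and may depend on $\alpha$, $h$ and $(u_n)$.

\begin{theorem}\label{t:impossible}
Let $u_n\to\infty$.

(i) There exist scores $S_n$, computed from the $n$ most recent observations, such that
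\[
\liminf_{n\to\infty}H_{u_n}(1;S_n)\ge\Lambda(1)\quad\text{for every series in }\mathcal P,
\]
if and only if $n\pi(u_n)\to\infty$.

(ii) However slowly $u_n$ grows, no alarms $A_n$ computed from the $n$ most recent observations satisfy both $\P[A_n]\sim\pi(u_n)$ and $\liminf_n\P[E_{u_n}\mid A_n]\ge\Lambda(1)$ for every series in $\mathcal P$.
\end{theorem}
\begin{proof}
Sufficiency in (i) is Theorem~\ref{t:universal}(ii). The two negative statements share a construction.

\emph{The series.} Let $Z_i$, $i\in\Z$, be iid with $\P[Z_i>z]=z^{-\alpha}$ for $z\ge1$. Let $\sigma_i$ be iid fair signs, independent of everything else. Given marks $B_i=\pm1$, form blocks of length $h+2$ as follows:
\begin{align*}
\text{for (i):}\quad&\big(-(2+\sigma_i)Z_i,\ -Z_i,\ 0,\dots,0,\ Z_i\I(\sigma_i=B_i)\big),\\
\text{for (ii):}\quad&\big(0,\ -Z_i\I(B_i=1),\ 0,\dots,0,\ Z_i\I(\sigma_i=1)\big).
\end{align*}
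Concatenate the blocks, and place time $0$ at an independent uniform position in block $0$. The event $E_u$ can occur only if this is the second position.

To define the marks, fix $\theta\in(0,1)$. Let $\xi^{(0)},\xi^{(1)},\dots$ be stationary sequences of signs with $\P[\xi_i^{(j)}=1]=\theta$, independent of each other and of $(Z_i)$. The sequence $\xi^{(0)}$ is iid. For $j\ge1$, the sequence $\xi^{(j)}$ is a Markov chain that is redrawn from its marginal law with probability $\epsilon_j\in(0,1)$ at each step, and otherwise stays put. Take levels $v_1=1$, $v_j'>v_j$ and $v_{j+1}=(j+1)v_j'$. Put
\[
B_i=\xi_i^{(j)}\ \text{ if }Z_i\in(v_j,v_j'],\qquad B_i=\xi_i^{(0)}\ \text{ if $Z_i$ lies in none of these intervals.}
\]
Call the resulting series $Y$. Let $Y^{j,\pm}$ be the series obtained by replacing $B_i$ with $\pm1$ whenever $Z_i>v_j$. It involves only the parameters $(v_k',\epsilon_k)$ with $k<j$. We may therefore choose $(v_j',\epsilon_j)$ inductively, after examining how a given procedure behaves on $Y^{j,\pm}$. We always run the procedure with the same randomization on the different series.

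All these series belong to $\mathcal P$. Indeed, the block sequence is a factor of a countable product of mixing sequences, so the series is stationary and ergodic. The formula for $\pi(u)$ holds because $\sigma_i$ is an independent fair sign. Block $i$ is bounded by $3Z_i$, so two blocks in a fixed window are both of order $u$ with probability $O(u^{-2\alpha})$. Given $Z_i=z$, the law of the block divided by $z$ is the same for all large $z$. Hence the series is regularly varying, and its tail measure is carried by single blocks surrounded by zeros. In these blocks the mark equals $1$ with probability $\theta$, $1$ and $0$ for $Y$, $Y^{j,+}$ and $Y^{j,-}$, respectively.

\emph{Proof of (i).} Suppose that such scores exist, and that $nu_n^{-\alpha}\le c$ for infinitely many $n$. Take $\theta=3/4$. The predictors $\I(y_0<-1,\ y_{-1}=(2\pm1)y_0)$ each have $\nu$-integral one. They show that $\Lambda(1)\ge3/4$ for $Y$ and that $\Lambda(1)=1$ for $Y^{j,-}$.

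Write $u=u_n$ and $\pi=\pi(u)$. Let $J_\pm$ be the event that time $0$ is in the second position, $Z_0>u$, and $\sigma_0=\pm1$. Then $\P[J_\pm]=\pi$. Let $A$ and $A'$ be the alarms \eqref{e:top} at ratio one for $Y$ and $Y^{j,-}$. For $Y^{j,-}$ and $u>v_j$, the target event is exactly $J_-$. By hypothesis we can thus choose $n=n_j>n_{j-1}$ such that
\[
nu^{-\alpha}\le c,\qquad u>\max(v_j,2^{1/\alpha}),\qquad\P[A'\triangle J_-]\le\pi/j .
\]
Set $v_j'=u$ and $\epsilon_j=1/(2n)$. The event
\[
G=\{Z_i\le u\text{ and }\xi_i^{(j)}=-1\text{ for all }-n\le i\le-1\}
\]
is independent of $J_+$ and of $J_-$. Its probability is at least $(1-u^{-\alpha})^n(1-\epsilon_j)^n/4\ge\kappa:=e^{-2c}/8$. On $G\cap(J_+\cup J_-)$, the $n$ most recent observations of $Y$ and $Y^{j,-}$ coincide, and so do their scores.

The alarms $A$ and $A'$ may have different cutoffs, but any two regions of the form \eqref{e:top} in the $(S,U)$-plane are nested. If the region of $A$ lies in that of $A'$, then $G\cap J_+\cap A\subset A'\setminus J_-$, and so $\P[J_+\setminus A]\ge(\kappa-1/j)\pi$. In the opposite case, $G\cap J_-\cap A'\subset A\setminus J_+$, and so $\P[A\setminus J_+]\ge(\kappa-1/j)\pi$. Since $\P[A]=\P[J_+]$, in either case
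\[
\P[A\setminus J_+]=\P[J_+\setminus A]\ge(\kappa-1/j)\pi .
\]

For the series $Y$, we have $E_u\subset J_+\cup J_-$. On $J_+\cup J_-$, the mark $B_0$ equals $\xi_0^{(0)}$ unless $Z_0>(j+1)u$, and $\xi_0^{(0)}$ is independent of the observations. Therefore
\[
\P[A\cap E_u]\le\tfrac34\P[A\cap J_+]+\tfrac14\P[A\setminus J_+]+2(j+1)^{-\alpha}\pi\le\big(\tfrac34-\tfrac\kappa2+o(1)\big)\pi
\]
as $j\to\infty$. This contradicts $\Lambda(1)\ge3/4$.

\emph{Proof of (ii).} Take $\theta=1/2$. The predictor $\I(y_0<-1)$ shows that $\Lambda(1)\ge1/2$ for $Y$. Suppose that such alarms exist, and denote them by $A$ for $Y$ and by $A^\pm$ for $Y^{j,\pm}$. Choose $n=n_j>n_{j-1}$ such that $u=u_n\ge(j+1)v_j$ and $\P[A^\pm]\le(1+1/j)\pi$. Then choose $v_j'>u$ so large, and $\epsilon_j$ so small, that
\[
\P\big[Z_i\le v_j'\text{ and }\xi_i^{(j)}=\xi_0^{(j)}\text{ for all }-n\le i\le0\big]\ge1-\pi/j .
\]
On this event, the observations of $Y$ are those of $Y^{j,\pm}$, with the sign given by $\xi_0^{(j)}$. This sign is independent of $Y^{j,\pm}$, and $E_u$ is the same event for all three series. Hence
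\[
\P[A\cap E_u]\le\tfrac12\P[A^+\cap E_u]+\tfrac12\P[A^-\cap E_u]+\pi/j .
\]
When time $0$ is in the second position, $\sigma_0$ is independent of the observations. So $\P[A^+\cap E_u]\le\P[A^+]/2$. If moreover $Z_0>v_j$, then the observations of $Y^{j,-}$ do not depend on $Z_0$. So $\P[A^-\cap E_u]\le(v_j/u)^\alpha\P[A^-]$. It follows that $\P[A\cap E_u]\le(1/4+o(1))\pi$. Since $\P[A]\sim\pi$, the precision along $(n_j)$ is at most $1/4+o(1)$, a contradiction.
\end{proof}

\begin{remark}[The rate in Theorem~\ref{t:oracle}]\label{r:rate}
An error of order $K^{-1/2}$ is unavoidable already for independent data. Let $\pi\le1/2$, $K=n\pi\ge1$, $\epsilon=1/(10\sqrt K)$ and $u=1/2$. Let $X_t=(Y_t,V_t)$, where the pairs $(V_t,Y_{t+h})$ are iid in $\{0,\pm1\}\times\{0,1\}$. Consider two laws $\P_\pm$ with
\[
\P_\pm[V_t=1]=\P_\pm[V_t=-1]=\pi,\qquad\P_\pm[Y_{t+h}=1\mid V_t]=|V_t|/2\pm\epsilon V_t .
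\]
Under $\P_\pm$, the alarm $J_\pm=\{V_0=\pm1\}$ is given by a fixed member of $\mathcal G$ and has precision $1/2+\epsilon$. The calibrated alarm $A_\pm$ of any score falls short of this by at least $2\epsilon d_\pm$, where $d_\pm=\P_\pm[A_\pm\setminus J_\pm]/\pi$.

Given $V_0$, the two laws of the sample have Kullback--Leibler divergence at most $34K\epsilon^2$. By Pinsker's inequality, their total variation distance is at most $1/2$. The two alarm regions are nested; by symmetry, say that of $A_+$ lies in that of $A_-$. Then
\[
1-d_+=\P_+[A_+\mid J_+]\le\P_-[A_-\mid J_+]+\tfrac12\le d_-+\tfrac12 .
\]
So the shortfall is at least $1/(20\sqrt K)$ under one of the two laws.
\end{remark}

\begin{remark}
Theorem~\ref{t:impossible} concerns procedures that must work on all of $\mathcal P$. It does not exclude extrapolation beyond the data within a parametric family or under quantitative mixing conditions. It shows that such extrapolation needs more than ergodicity and regular variation.
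\end{remark}

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{l:dense}}\label{s:dense}

We prove (ii). Multiplying a nearly optimal predictor by a constant slightly below one makes its constraint strict. It therefore suffices to approximate any $\nu$-integrable predictor $\varphi$ in $L^1(\nu)$ by local members of $\mathcal G$.

The cone $D^c$ has measure $0$ or $\infty$, by homogeneity, and $\varphi$ is constant on it. Hence $\varphi=0$ almost everywhere off $D$, and $\varphi\I(D_k)\to\varphi$ in $L^1(\nu)$. The measure $\nu$ is finite on $D_k$. By martingale convergence, $\varphi\I(D_k)$ is then an $L^1$ limit of predictors that depend on finitely many past values and vanish off $D_k$.

Take one such predictor, depending on $m$ values. The image of $\nu$ on $\R^{dm}\setminus\{0\}$ is a Radon measure. So this predictor is an $L^1$ limit of continuous functions $f$ with values in $[0,1]$ and compact support in $\R^{dm}\setminus\{0\}$. By continuity, such an $f$ is the pointwise supremum of zero and the countably many tents that lie below it. Finite maxima of these tents are local members of $\mathcal G$, and they converge to $f$ in $L^1$ by monotone convergence.

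Part (i) follows in the same way, with the law of $X$ in place of $\nu$ and $\R^{dm}$ in place of $\R^{dm}\setminus\{0\}$. The restriction to $D_k$ is not needed there. \qed

\subsection{Proof of Lemma~\ref{l:ma}}\label{s:ma}

Let $g$ depend on $m$ past values. We may assume that $|g|\le1$, that $g$ is $1$-Lipschitz for the maximum norm $|\cdot|$, and that $g(z)=0$ for $|z|\le2\kappa$, where $\kappa>0$. Put $Z_t=(Y_t,\dots,Y_{t-m+1})$. Define $Z_t^M$ in the same way from the truncated series $\sum_{j\le M}\psi_j\zeta_{t-j}$. For $0<\epsilon<\kappa$,
\[
|g(Z_t/u)-g(Z_t^M/u)|\le\epsilon\,\I(|Z_t|>\kappa u)+2\,\I(|Z_t-Z_t^M|>\epsilon u).
\]
Corollary~4.2.1 of \cite{ks} gives
\[
\P\Big[\Big|\sum_{j>M}\psi_j\zeta_{-j}\Big|>u\Big]\Big/\P[|\zeta_0|>u]\longrightarrow\sum_{j>M}|\psi_j|^\alpha ,
\]
and $\pi(u)/\P[|\zeta_0|>u]$ has a positive limit. Hence, for a constant $C$ that does not depend on $\epsilon$ or $M$,
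\begin{equation}\label{e:trunc}
\limsup_{u\to\infty}\frac{\E|g(Z_0/u)-g(Z_0^M/u)|}{\pi(u)}\le C\epsilon+C\epsilon^{-\alpha}\sum_{j>M}|\psi_j|^\alpha .
\end{equation}

The sequence $g(Z_t^M/u)$ is $(M+m)$-dependent, with second moment $O(\pi(u))$. Its sum over $l$ consecutive times therefore has standard deviation $O(\sqrt{l\pi(u)})=o(l\pi(u))$. So the expectation in Assumption~\ref{a:lln}, divided by $l\pi(u)$, has limit superior at most twice the right side of \eqref{e:trunc}. Letting $M\to\infty$ and then $\epsilon\downarrow0$ proves the lemma. \qed

\end{document}
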